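\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sM}{\mathcal M}
\newcommand{\sW}{\mathcal W}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\title{Growth series of Weyl algebras for arbitrary generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
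\subjclass[2020]{Primary: 16P90, 16S32; Secondary: 14A22, 16S30, 16W70}
\keywords{Weyl algebra, growth series, Hilbert polynomial, valuations, noncommutative surfaces}

\begin{document}

\begin{abstract}
A basic problem in the theory of growth is to decide when a growth series is rational for every choice of generators. For the Heisenberg groups this was settled by Stoll and by Duchin and Shapiro. We settle it for the Weyl algebras: $A_m$ has a rational growth series for every generating subspace if and only if $m=1$.

The positive half holds for all finitely generated algebras of differential operators on a curve, and also inside quantum tori and affine elliptic algebras, even though the associated graded rings need not be noetherian. For the negative half we give explicit generators of $U(\mathfrak{sl}_2)$ and of $A_m$, $m\geq2$, whose growth functions count the solutions of a Pell equation.
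\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

We work over an algebraically closed field $\kk$. Its characteristic is zero except in Sections~\ref{CRIT} and~\ref{TORI}, where it is arbitrary. A \emph{frame} in a $\kk$-algebra is a finite-dimensional subspace $V$ containing $1$. It generates the subalgebra $\kk\langle V\rangle=\bigcup_n V^n$ and has the \emph{growth series}
\[
P_V(t)=\sum_{n\geq0}(\dim_\kk V^n)\,t^n .
\]
Borrowing a term from group theory, we call a finitely generated algebra \emph{pan-rational} if $P_V$ is a rational function for every frame $V$ that generates it.

The Gelfand--Kirillov dimension of an algebra does not depend on the frame, and it is natural to ask whether the same is true of rationality. For groups the question has a long history. Virtually abelian groups \cite{Be} and hyperbolic groups (by the method of \cite{Ca}) have rational growth for all generating sets. Stoll \cite{St} found a rational and a transcendental growth series for the five-dimensional Heisenberg group. The three-dimensional case stayed open until Duchin and Shapiro \cite{DS} proved that this group is pan-rational.

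For algebras less is known. Commutative algebras are pan-rational by Hilbert's theorem. Rationality results for noncommutative algebras, beginning with Bernstein's Hilbert polynomial for the Weyl algebras \cite{Bn}, concern special filtrations, typically ones whose associated graded ring is close to being commutative; see \cite{Ba,HJS,KL,Lo,MS}. These methods cannot treat a general frame. Already for the frame spanned by $1,x,\partial,x^3\partial$ in the first Weyl algebra, the associated graded ring is neither left nor right noetherian (Example~\ref{eg:nonnoeth}). As far as we know, pan-rationality had not been decided for any Weyl algebra. Our main result decides it for all of them.

\begin{theorem}\label{ithm:weyl}
{\rm(See Theorems~\ref{thm:diff} and~\ref{thm:higher})}
The Weyl algebra $A_m(\kk)$, $m\geq1$, is pan-rational if and only if $m=1$. More precisely:
\begin{enumerate}
\item For every frame $V$ in $A_1$, the function $\dim V^n$ agrees for $n\gg0$ with a polynomial of degree at most $2$.
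\item For $m\geq2$ there is a frame generating $A_m$ whose growth series has the unit circle as a natural boundary. This series is therefore not rational, algebraic or $D$-finite.
\end{enumerate}
\end{theorem}

Part (1) is an instance of a theorem about three kinds of affine noncommutative surface. The frame is not required to generate the ambient algebra.

\begin{theorem}\label{ithm:surfaces}
{\rm(See Theorems~\ref{thm:diff}, \ref{thm:torus} and~\ref{thm:elliptic})}
Let $V$ be a frame in one of the following algebras:
\begin{enumerate}
\item[(a)] the ring of differential operators $K[\partial]$, where $K$ is the function field of a curve;
\item[(b)] a quantum torus $\kk_q[x^{\pm1},y^{\pm1}]$, where $q$ is not a root of unity;
\item[(c)] a filtered algebra whose associated graded ring is a twisted homogeneous coordinate ring $B(E,\sM,\tau)$, where $E$ is an elliptic curve and $\tau$ has infinite order.
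\end{enumerate}
Then $(1-t)^3P_V(t)$ is a polynomial, and $\kk\langle V\rangle$ satisfies the ascending chain condition on two-sided ideals.
\end{theorem}

Case (a) includes differential operators on singular affine curves, classical generalised Weyl algebras and the minimal primitive quotients of $U(\mathfrak{sl}_2)$. Case (c) includes the affine parts of the generic Sklyanin algebras and of their blowups. For the standard frames of those blowups the series is known from \cite{Ro,RSS}.

The proof also determines the word length $\ell_V(a)=\min\{n: a\in V^n\}$ up to a bounded error. This is a counterpart of Krat's theorem for the Heisenberg group \cite{Kr}. Below, a \emph{degree function} is the negative of a discrete valuation.

\begin{theorem}\label{ithm:length}
In the situation of Theorem~\ref{ithm:surfaces}, suppose that $A=\kk\langle V\rangle$ is not commutative. Then there are degree functions $w_1,\dots,w_s$ on $A$, with $h_i=\max w_i(V)>0$, and a constant $C$ such that
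\[
0\ \leq\ \ell_V(a)-\max_i\frac{w_i(a)}{h_i}\ \leq\ C\qquad\text{for all }0\neq a\in A .
\]
\end{theorem}

For the quantum torus this yields a formula in the style of Kouchnirenko and Khovanskii \cite{Kh}. In contrast with the commutative case, no non-degeneracy hypothesis is needed.

\begin{corollary}\label{icor:area}
{\rm(See Theorem~\ref{thm:torus})}
Let $V$ be a frame generating $\kk_q[x^{\pm1},y^{\pm1}]$, with $q$ not a root of unity, and let $\Delta$ be its Newton polygon. Then $\dim V^n=\operatorname{Area}(\Delta)\,n^2+O(n)$.
\end{corollary}

In dimension three the picture changes completely.

\begin{theorem}\label{ithm:pell}
{\rm(See Theorem~\ref{thm:pell})}
Each of $U(\mathfrak{sl}_2)$ and $A_1\otimes\kk[c]$ is generated by a frame $V$ for which
\[
\dim V^n=Q(n)-\sum_{(\rho,e)}\max(n-1-\rho,\,0)\qquad\text{for all }n\geq0 .
\]
Here $Q$ is a cubic polynomial, and $(\rho,e)$ runs over the integer solutions of $\rho^2-2e^2=1$ with $\rho>0$.
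\end{theorem}

We now describe the proofs. Think of $V$ as a linear system on a noncommutative surface, and blow up its base points at infinity. Algebraically, this means adding degree functions of Newton--Puiseux type, like those used for $A_1$ by Dixmier and Joseph \cite{Di,Jo}. The process has to stop at boundary curves whose coordinate rings are twisted by an automorphism of infinite order (the prime divisors of \cite{Ar}), and base points may survive there. These are the source of the non-noetherian behaviour.

However, left and right multiplication by a single element of $V$ vanish on divisors that drift apart, so together they act like a base point free pencil. The boundary is therefore noetherian as a \emph{bimodule}. A layer-by-layer count, similar in spirit to the divisor layerings of \cite{RSS}, then gives rationality. The criterion is set up in Section~\ref{CRIT} and verified in Sections~\ref{DIFF} and~\ref{TORI}.

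In dimension three the surviving base locus can be a curve, and the growth function detects the points where three translates of this curve meet. In Section~\ref{PELL} we choose a plane cubic for which these points are governed by a Pell equation. The general idea of encoding Diophantine equations in Hilbert series is due to Anick \cite{An}, who constructed algebras for the purpose. Here the algebra is given and only the generators can vary. Section~\ref{HIGHER} transfers the example to $A_m$.

\begin{remark}
Since $\dim V^n$ is unchanged by extension of scalars, and our examples are defined over $\QQ$, Theorems~\ref{ithm:weyl} and~\ref{ithm:pell} hold over every field of characteristic zero. We do not know which enveloping algebras are pan-rational in general, nor whether $A_1$ is pan-rational in positive characteristic.
\end{remark}

\section{The boundary of a frame}\label{CRIT}

In this section we reduce Theorems~\ref{ithm:surfaces} and~\ref{ithm:length} to a finiteness property of leading terms.

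A \emph{degree function} on an algebra $A$ is a map $w:A\smallsetminus\{0\}\to\frac1M\ZZ$, for some $M\geq1$, that vanishes on $\kk^\times$ and satisfies
\[
w(ab)=w(a)+w(b),\qquad w(a+b)\leq\max(w(a),w(b)),
\]
where we put $w(0)=-\infty$. Its associated graded ring is $\gr_wA=\bigoplus_\rho\{w\leq\rho\}/\{w<\rho\}$.

\begin{notation}\label{not:boundary}
Let $V$ be a frame and $A=\kk\langle V\rangle$. For a degree function $w$ on $A$ put $h(w)=\max w(V)\geq0$. Fix a finite set $\sW$ of degree functions on $A$ such that $\sW^+=\{w\in\sW:h(w)>0\}$ is not empty, and set
\[
\|a\|=\max_{w\in\sW^+}w(a)/h(w).
\]
\emph{We assume that $\|a\|\geq0$ for all $a\neq0$.} These values then lie in $\Lambda=\frac1M\ZZ_{\geq0}$ for a suitable $M$. If $h(w)=0$ then $w\leq0$ on all of $A$. Hence, for $r\in\Lambda$,
\[
B_r:=\{a\in A:\|a\|\leq r\}=\{a\in A: w(a)\leq r\,h(w)\text{ for all }w\in\sW\}.
\]
We have $B_rB_{r'}\subseteq B_{r+r'}$ and $V^n\subseteq B_n$. Put $G=\bigoplus_{r\in\Lambda}G_r$, where $G_r=B_r/B_{<r}$.

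For $w\in\sW^+$ let $N_w=\bigoplus_r(N_w)_r$, where $(N_w)_r$ is the image of $B_r$ in $(\gr_wA)_{rh(w)}$. Then
\[
G\hookrightarrow\bigoplus_{w\in\sW^+}N_w .
\]
Each $v\in V\subseteq B_1$ acts on $G$ and on every $N_w$ by left and by right multiplication. These operators have degree one and are compatible with the embedding. A \emph{sub-bimodule} is a graded subspace stable under all of them.
\end{notation}

\begin{definition}
We say that $w\in\sW^+$ is \emph{controlled} if there are commuting operators $X,Y$ on $N_w$, each of them a left or a right multiplication by an element of $V$, such that $N_w$ is a finitely generated $\kk[X,Y]$-module.
\end{definition}

\begin{proposition}\label{prop:crit}
Keep Notation~\ref{not:boundary} and suppose that every $w\in\sW^+$ is controlled. Then:
\begin{enumerate}
\item $(1-t)^3P_V(t)$ is a polynomial;
\item there is an integer $C$ such that $B_{n-C}\subseteq V^n\subseteq B_n$ for all $n\geq C$;
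\item $A$ satisfies the ascending chain condition on ideals.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N_1,\dots,N_m$ for the modules $N_w$. Filter a sub-bimodule $I\subseteq G$ by its intersections with $N_1\oplus\dots\oplus N_i$. The $i$th factor is a sub-bimodule of $N_i$, and so is a submodule of a finitely generated graded module over a polynomial ring in two variables of degree one. This has two consequences. Sub-bimodules of $G$ satisfy the ascending chain condition, and for each of them the series $H_I(t)=\sum_r(\dim I_r)t^r$ satisfies
\begin{equation}\label{eq:layer}
(1-t)^2H_I(t)\in\ZZ[t^{1/M}].
\end{equation}
Part (3) follows, since passing from an ideal of $A$ to its associated graded subspace of $G$ preserves strict inclusions.

For $s\in\Lambda$ put $G^{[s]}=\bigoplus_{r+s\in\ZZ}G_r$. Define $I^s\subseteq G^{[s]}$ by letting $I^s_r$ be the image of $V^{r+s}\cap B_r$ in $G_r$. This is a sub-bimodule. Since $1\in V$ and $V$ generates $A$, we have
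\[
I^s\subseteq I^{s+1}\subseteq I^{s+2}\subseteq\cdots\qquad\text{with union }G^{[s]} .
\]
There are only $M$ such chains. So there is an integer $C$ with $I^s=G^{[s]}$ for all $s\geq C$. If $r\leq n-C$, the equality $I^{n-r}_r=G_r$ says that $B_r\subseteq V^n+B_{<r}$. As $B_{<0}=0$, induction on $r\in\Lambda$ gives (2).

Finally, filtering $V^n$ by the spaces $V^n\cap B_r$ gives $\dim V^n=\sum_{r\leq n}\dim I_r^{n-r}$. Therefore
\[
P_V(t)=\sum_{s\in\Lambda}t^sH_{I^s}(t)=\sum_{s<C}t^sH_{I^s}(t)+\frac1{1-t}\sum_{C\leq s<C+1}t^sH_{G^{[s]}}(t).
\]
By \eqref{eq:layer}, $(1-t)^3P_V(t)$ is a polynomial in $t^{1/M}$, and hence in $t$.
\end{proof}

Part (2) gives $\|a\|\leq\ell_V(a)\leq\|a\|+C+1$, which is the conclusion of Theorem~\ref{ithm:length}. To check that a degree function is controlled we use the following form of the base point free pencil trick.

\begin{lemma}\label{lem:pencil}
Let $D_0,D_1,\dots$ be divisors on a smooth projective curve, with $\deg D_{n+1}=\deg D_n+e$ for some $e\geq0$. Let $X,Y$ be commuting operators of degree one on $N=\bigoplus_nH^0(D_n)$ such that
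\[
XN_n=H^0(D_{n+1}-Z_n)\qquad\text{and}\qquad YN_n=H^0(D_{n+1}-Z'_n),
\]
where $Z_n,Z_n'$ are effective divisors of degree $e$ that are disjoint for $n\gg0$. Then $N$ is a finitely generated $\kk[X,Y]$-module.
\end{lemma}

\begin{proof}
It is enough to show that $N_{n+1}=XN_n+YN_n$ for $n\gg0$. This is clear if $e=0$. Otherwise, for $n\gg0$ there is an exact sequence
\[
0\to\sO(D_{n+1}-Z_n-Z_n')\to\sO(D_{n+1}-Z_n)\oplus\sO(D_{n+1}-Z'_n)\to\sO(D_{n+1})\to0 .
\]
The degree of the first term tends to infinity, so its $H^1$ vanishes for $n\gg0$.
\end{proof}

\begin{corollary}\label{cor:pencil}
Let $D$ be a divisor on a smooth projective curve and let $0\neq L\subseteq H^0(D)$ be base point free. Then there are $u,u'\in L$ such that $\bigoplus_{r\in\Lambda}H^0(\lfloor rD\rfloor)$ is finitely generated over $\kk[X,Y]$, where $X,Y$ act as $u,u'$.
\end{corollary}

\begin{proof}
As $\kk$ is infinite, we can choose nonzero sections $u,u'\in L$ with no common zero. Apply Lemma~\ref{lem:pencil} to each residue class of $r$ modulo $\ZZ$.
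\end{proof}

\section{Differential operators on a curve}\label{DIFF}

Let $\mathcal C$ be a smooth projective curve with function field $K$, and let $\partial$ be a nonzero $\kk$-derivation of $K$. The aim of this section is the following result. It contains Theorem~\ref{ithm:weyl}(1), because $A_1\subset\kk(x)[d/dx]$.

\begin{theorem}\label{thm:diff}
Theorems~\ref{ithm:surfaces} and~\ref{ithm:length} hold for every frame $V$ in $K[\partial]$.
\end{theorem}

We begin with the local theory. Let $\KK=\bigcup_N\kk((x^{-1/N}))$ be the field of Puiseux series, with its degree $\deg:\KK^\times\to\QQ$, and put $\delta=d/dx$. We use one classical fact \cite[Section~3.1]{vdPS}: \emph{every nonzero $a\in\KK[\delta]$ can be written as}
\begin{equation}\label{eq:factor}
a=a_0(\delta-\psi_1)\cdots(\delta-\psi_m)\qquad\text{with }a_0,\psi_i\in\KK .
\end{equation}

For $\varphi\in\KK$ and rational $\gamma\geq-1$ define
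\begin{equation}\label{eq:w}
w_{\varphi,\gamma}\Bigl(\sum_ja_j(\delta-\varphi)^j\Bigr)=\max_j\,(\deg a_j+j\gamma).
\end{equation}
For $b\in\KK$ we have $[\delta-\varphi,b]=b'$ and $\deg b'\leq\deg b-1$. So \eqref{eq:w} defines a ring filtration. Let $s$ be the leading term of $x^{-\gamma}(\delta-\varphi)$. The degree $\rho$ part of the associated graded ring is $x^\rho\kk[s]$, and
\begin{equation}\label{eq:product}
x^\rho f(s)\cdot x^{\rho'}g(s)=
\begin{cases}
x^{\rho+\rho'}f(s)g(s)&\text{if }\gamma>-1,\\
x^{\rho+\rho'}f(s+\rho')g(s)&\text{if }\gamma=-1.
\end{cases}
\end{equation}
This ring is a domain, so $w_{\varphi,\gamma}$ is additive on products. It restricts to a degree function on $\kk((x^{-1}))[\delta]$, since $\varphi$ and $\gamma$ involve only bounded denominators.

\begin{lemma}\label{lem:slopes}
Let $0\neq a\in\KK[\delta]$ have leading term $x^\rho f(s)$ with respect to $w_{\varphi,\gamma}$.
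\begin{enumerate}
\item The function $w_{\varphi,\bullet}(a)$ on $[-1,\infty)$ is convex and piecewise linear, with finitely many breakpoints, all rational. Its final slope is the order of $a$, and its right slope at $\gamma$ is $\deg f$.
\item Let $\gamma>-1$ and $c\in\kk$, and suppose that $\deg(\psi-\varphi-cx^\gamma)<\gamma$. Then $w_{\psi,\gamma}=w_{\varphi,\gamma}$, and the left slope of $w_{\psi,\bullet}(a)$ at $\gamma$ is $\ord_{s=c}f$.
\item If $\gamma>-1$ and $f(c)=0$, then some $\psi_i$ in \eqref{eq:factor} satisfies $\deg(\psi_i-\varphi-cx^\gamma)<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is read off from \eqref{eq:w}, because $\deg f$ is the largest index $j$ at which the maximum is attained.

(2) If $\gamma>-1$, then $\ord_{s=0}f$ is the smallest such index. This proves the case $\psi=\varphi$. In general $w_{\varphi,\gamma}(\delta-\psi)=\gamma$, so $w_{\varphi,\gamma}\leq w_{\psi,\gamma}$, and equality holds by symmetry. The leading term of $x^{-\gamma}(\delta-\psi)$ is $s-c$, so the claim follows from the first case.

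(3) If $\deg(\psi_i-\varphi)>\gamma$, the leading term of $\delta-\psi_i$ does not involve $s$. Otherwise it is $x^\gamma(s-c_i)$, where $c_i$ is the coefficient of $x^\gamma$ in $\psi_i-\varphi$. Now multiply these leading terms.
\end{proof}

Next we choose the set $\sW$. Let $d$ be the largest order of an element of $V$, and assume that $d\geq1$. Write $\lc(a)\in K$ for the coefficient of the highest power of $\partial$ in $a$.

\begin{notation}\label{not:tree}
Choose a finite non-empty set $S\subset\mathcal C$ such that, with $U=\mathcal C\smallsetminus S$:
\begin{itemize}
\item $\partial$ preserves $\sO(U)$, and $V\subseteq\sO(U)[\partial]$;
\item the functions $\lc(v)$, for $v\in V$ of order $d$, have no common zero on $U$.
\end{itemize}
Then $A=\kk\langle V\rangle\subseteq\sO(U)[\partial]$. Fix also a basis of $V$.

For $p\in S$ choose $x\in K$ with a simple pole at $p$. This gives an embedding $K[\partial]=K[\delta]\subset\KK[\delta]$, under which $\deg$ becomes the order of pole at $p$. Factor each basis element of $V$ as in \eqref{eq:factor}, and let $\Psi_p$ be the finite non-empty set of all the $\psi_i$ that occur.

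For $\psi\in\Psi_p$ put $h_\psi(\gamma)=h(w_{\psi,\gamma})$. This is the maximum of $w_{\psi,\gamma}$ over the basis, so it is convex and piecewise linear, with final slope $d$. Let $\Gamma_p\subset\QQ$ consist of $-1$ and the breakpoints of all the $h_\psi$. Finally, let $\sW$ consist of the order function $\ord$ together with the restrictions to $A$ of
\[
w_{\psi,\gamma}\qquad(p\in S,\ \psi\in\Psi_p,\ \gamma\in\Gamma_p).
\]
\end{notation}

Since $\|a\|\geq\ord(a)/d\geq0$, the assumptions of Notation~\ref{not:boundary} hold. The finitely many inequalities that define $B_r$ propagate along whole rays.

\begin{lemma}\label{lem:ray}
If $a\in B_r$ and $\psi\in\Psi_p$, then $w_{\psi,\gamma}(a)\leq r\,h_\psi(\gamma)$ for all $\gamma\geq-1$.
\end{lemma}

\begin{proof}
The inequality holds for $\gamma\in\Gamma_p$. Between consecutive points of $\Gamma_p$ the left side is convex and the right side is linear. Beyond the last point the right side has slope $rd$, while the left side has slopes at most $\ord(a)\leq rd$.
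\end{proof}

\begin{proposition}\label{prop:controlled}
Every $w\in\sW^+$ is controlled.
\end{proposition}

\begin{proof}
In each case we embed $N_w$ in a finitely generated $\kk[X,Y]$-module. This suffices because $\kk[X,Y]$ is noetherian.

\medskip
{\bf Case I: $w=\ord$.}
Here $\gr_wA$ is commutative and $h(w)=d$. Let $L\subset K$ be the space of coefficients of $\partial^d$ in elements of $V$. For $p\in S$ let $\nu_p$ be the largest order of pole at $p$ of an element of $L$ (it may be negative), and put $D=\sum_{p\in S}\nu_p[p]$. By the choice of $S$, the space $L\subseteq H^0(D)$ is base point free.

Suppose that $a\in B_r$ has order exactly $rd$. Fix $p\in S$ and $\psi\in\Psi_p$, and write $\partial=g\delta$. For $\gamma\gg0$, Lemma~\ref{lem:ray} reads
\[
\deg\lc(a)+rd\,(\deg g+\gamma)\ \leq\ r\bigl(\nu_p+d\,(\deg g+\gamma)\bigr),
\]
that is, $\deg\lc(a)\leq r\nu_p$. Since $\lc(a)$ is regular on $U$, it lies in $H^0(\lfloor rD\rfloor)$. Now apply Corollary~\ref{cor:pencil}.

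\medskip
In the remaining cases $w=w_{\varphi,\gamma}$ with $\varphi\in\Psi_p$, and $h=h(w)>0$. Write the image of $V$ in $(\gr_wA)_h$ as $x^hL$, with $0\neq L\subset\kk[s]$. The space $L$ is spanned by the polynomials coming from those basis elements $v$ with $w(v)=h$. Let $m$ be the largest degree of an element of $L$. By Lemma~\ref{lem:slopes}(1), $m$ is the right slope of $h_\varphi$ at $\gamma$.

Let $a\in B_r$ satisfy $w(a)=rh$, with leading term $x^{rh}f(s)$. Then the inequality of Lemma~\ref{lem:ray} for $\varphi$ is an equality at $\gamma$. Comparing right slopes gives
\begin{equation}\label{eq:degbound}
\deg f\leq rm .
\end{equation}

\medskip
{\bf Case II: $\gamma>-1$.}
For $c\in\kk$ let $m_c$ be the least order of vanishing at $c$ of an element of $L$. Suppose that $m_c>0$. Apply Lemma~\ref{lem:slopes}(3) to a basis element $v$ with $w(v)=h$. This gives $\psi\in\Psi_p$ with $\deg(\psi-\varphi-cx^\gamma)<\gamma$. By Lemma~\ref{lem:slopes}(2), $w_{\psi,\gamma}=w$ and the left slope of $h_\psi$ at $\gamma$ is $m_c$. Comparing left slopes in Lemma~\ref{lem:ray} for $\psi$ gives $\ord_{s=c}f\geq rm_c$.

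Together with \eqref{eq:degbound}, this says that
\[
f\in H^0(\PP^1,\lfloor rD\rfloor),\qquad\text{where }D=m[\infty]-\sum_cm_c[c].
\]
By construction $L\subseteq H^0(D)$ is base point free, and by \eqref{eq:product} the multiplication is commutative. So Corollary~\ref{cor:pencil} applies.

\medskip
{\bf Case III: $\gamma=-1$.}
Now $L$ may have base points. By \eqref{eq:degbound}, $N_w\subseteq\bigoplus_rx^{rh}\,\kk[s]_{\leq rm}$. Choose $v\in V$ with leading term $x^hu(s)$, where $\deg u=m$. Let $X$ and $Y$ be left and right multiplication by $v$. By \eqref{eq:product},
\[
X(x^{rh}f)=x^{(r+1)h}\,u(s+rh)f(s),\qquad Y(x^{rh}f)=x^{(r+1)h}\,u(s)f(s+h).
\]
Thus the image of $X$ in degree $r+1$ consists of all the multiples of $u(s+rh)$, and that of $Y$ consists of all the multiples of $u(s)$. Since $h>0$ and $\kk$ has characteristic zero, these two polynomials are coprime for $r\gg0$. Apply Lemma~\ref{lem:pencil} to each residue class of $r$ modulo $\ZZ$.
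\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
If $d\geq1$, combine Propositions~\ref{prop:controlled} and~\ref{prop:crit}. If $d=0$, then $A$ is a finitely generated commutative algebra of dimension at most one. In that case Theorem~\ref{ithm:surfaces} is Hilbert's theorem for $\bigoplus_nV^nt^n$ and for $A$, and Theorem~\ref{ithm:length} makes no claim.
\end{proof}

\section{Quantum tori and elliptic algebras}\label{TORI}

In the other two cases of Theorem~\ref{ithm:surfaces} every boundary curve is twisted, so no Puiseux expansions are needed.

Let $T_q=\kk_q[x^{\pm1},y^{\pm1}]$, where $yx=qxy$ and $q\in\kk^\times$ is not a root of unity. The \emph{Newton polygon} $\Delta\subset\mathbb R^2$ of a frame $V\subset T_q$ is the convex hull of all exponents that occur in elements of $V$. It contains $0$.

\begin{theorem}\label{thm:torus}
Theorems~\ref{ithm:surfaces} and~\ref{ithm:length} hold for every frame $V$ in $T_q$. If $V$ generates $T_q$, then for some $C$ and all $n\geq C$ the space $V^n$ contains every monomial with exponent in $(n-C)\Delta$. In particular, Corollary~\ref{icor:area} holds.
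\end{theorem}

\begin{proof}
If $\Delta$ lies in a line, then $A=\kk\langle V\rangle$ is commutative of dimension at most one, and Hilbert's theorem applies. So assume that $\Delta$ is two-dimensional.

For each edge of $\Delta$ take the primitive outer normal $\nu$, and let $w_\nu(a)$ be the maximum of $\nu$ on the exponents of $a$. Let $\sW$ be the set of these degree functions. Suppose that $0\neq a\in A$ had $\|a\|<0$. Then every $\nu$ would be non-positive on the exponents of $a$. As $\Delta$ is bounded, this forces $a\in\kk$ and so $\|a\|=0$, which is absurd. Thus Notation~\ref{not:boundary} applies, and $B_r$ consists of the elements of $A$ with all exponents in $r\Delta$.

Let $w\in\sW^+$. After a monomial change of coordinates, which at worst inverts $q$, its edge is $\{h\}\times[\alpha,\beta]$ with $h>0$. Put $D=\beta[\infty]-\alpha[0]$ on the projective line with coordinate $y$. Then
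\[
N_w\subseteq\bigoplus_{rh\in\ZZ}x^{rh}H^0(\lfloor rD\rfloor).
\]
A general $v\in V$ has leading term $x^hu(y)$, where both $y^\alpha$ and $y^\beta$ occur in $u$. Left and right multiplication by $v$ send $x^{rh}f(y)$ to
\[
x^{(r+1)h}u(q^{rh}y)f(y)\qquad\text{and}\qquad x^{(r+1)h}u(y)f(q^hy).
\]
The zeros of $u$, as a section of $\sO(D)$, lie in $\kk^\times$. For $r\gg0$ they are disjoint from those of $u(q^{rh}y)$. By Lemma~\ref{lem:pencil} $w$ is controlled, and so Proposition~\ref{prop:crit} applies.

If $A=T_q$, then $B_r$ is spanned by the monomials with exponent in $r\Delta$. The last assertions therefore follow from Proposition~\ref{prop:crit}(2).
\end{proof}

Now let $E$ be an elliptic curve, $\sM$ an ample invertible sheaf on $E$ and $\tau$ an automorphism of infinite order. Put $\sM_m=\sM\otimes\tau^*\sM\otimes\dots\otimes(\tau^{m-1})^*\sM$. Recall that
\[
\mathcal B=B(E,\sM,\tau)=\bigoplus_{m\geq0}H^0(E,\sM_m)
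\]
is a domain, with product $f\cdot f'=f\otimes(\tau^m)^*f'$ for $f\in\mathcal B_m$. It is the associated graded ring of $T/(g-1)T$ whenever $T$ is an elliptic algebra in the sense of \cite{RSS}, with central element $g$.

\begin{theorem}\label{thm:elliptic}
Theorems~\ref{ithm:surfaces} and~\ref{ithm:length} hold for every frame $V$ in an $\mathbb N$-filtered algebra with associated graded ring $\mathcal B$.
\end{theorem}

\begin{proof}
We may assume that $V\neq\kk$. Let $\sW=\{w\}$, where $w$ is the filtration degree. Then $h=h(w)\geq1$ and $N_w\subseteq\mathcal B$. Choose $v\in V$ with leading term $0\neq u\in\mathcal B_h$, and let $Z$ be the divisor of $u$. Then
\[
u\,\mathcal B_m=H^0(\sM_{m+h}(-Z)),\qquad\mathcal B_m\,u=H^0(\sM_{m+h}(-\tau^{-m}Z)).
\]
An automorphism of $E$ of infinite order is a translation by a non-torsion point. Hence $Z$ and $\tau^{-m}Z$ are disjoint for $m\gg0$. Lemma~\ref{lem:pencil}, applied to each residue class of $m$ modulo $h$, shows that $w$ is controlled. Now use Proposition~\ref{prop:crit}.
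\end{proof}

\section{A frame that counts solutions of a Pell equation}\label{PELL}

In this section we prove Theorem~\ref{ithm:pell}, treating the two algebras together.

\begin{notation}\label{not:pell}
Consider the skew Laurent ring $\kk[\theta,c][x^{\pm1}]$ with $g(\theta,c)\,x=x\,g(\theta+1,c)$. Fix a polynomial $a\in\kk[\theta,c]$ of degree $\alpha\in\{1,2\}$, put $y=x^{-1}a$, and let $R$ be the subalgebra generated by $\theta,c,x,y$. Two choices of $a$ concern us.
\begin{itemize}
\item If $a=\theta$, then $R\cong A_1\otimes\kk[c]$, with $y=\partial$ and $\theta=x\partial$.
\item If $a=c-\theta^2+\theta$, then $R\cong U(\mathfrak{sl}_2)$, with standard basis $x,2\theta,y$ and Casimir element $c$.
\end{itemize}
Let $P_m$ be the space of polynomials in $\theta,c$ of degree at most $m$, and put $p(m)=\dim P_m=\binom{m+2}2$. Define
\[
f=(\theta^2-2c^2-1)(\theta-c),\qquad V=yP_{9-\alpha}\ \oplus\ P_9\ \oplus\ xP_9\ \oplus\ x^2fP_6 .
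\]
This is a frame generating $R$. Finally, put
\[
T(n)=\sum_{(\rho,e)}\max(n-1-\rho,\,0),
\]
summed over all $(\rho,e)\in\ZZ^2$ with $\rho>0$ and $\rho^2-2e^2=1$.
\end{notation}

\begin{theorem}\label{thm:pell}
For all $n\geq0$,
\[
\dim V^n=\sum_{m=1}^np(9n-\alpha m)+(2n-1)\,p(9n)-3\binom n3+n\,p(6n+3)-(n-2)\,p(6n)-T(n).
\]
\end{theorem}

We first turn this into a question about ideals in the plane. Identify $P_m$ with the degree $m$ part of $S=\kk[\theta,c,z]$. For $b\in\ZZ$ let $F_b\in S_3$ and $a_b\in S_\alpha$ be the homogenisations of $f(\theta+b,c)$ and $a(\theta+b,c)$. The cubics $F_b$ are pairwise coprime.

A \emph{walk} starts at $0\in\ZZ$ and takes steps of size $-1$, $0$, $1$ or $2$. We call steps of size $2$ \emph{long} and steps of size $1$ \emph{short}. The \emph{weight} of a walk is the product of one factor $F_b$ for each long step starting at $b$ and one factor $a_b$ for each step of size $-1$ starting at $b$. Let $J(n,i)\subseteq S$ be the ideal generated by the weights of the walks that reach $i$ in $n$ steps. We have
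\[
x^{i_n}g_n\cdots x^{i_1}g_1=x^{i_1+\dots+i_n}\prod_mg_m(\theta+i_1+\dots+i_{m-1},c).
\]
The spaces $P_m$ are invariant under translation, and $P_mP_{m'}=P_{m+m'}$. It follows that
\begin{equation}\label{eq:walks}
V^n=\bigoplus_{i=-n}^{2n}x^i\,J(n,i)_{9n}.
\end{equation}

A walk has \emph{type} $(j,l)$ if it consists of $j$ long steps and $l$ short steps. Let $I(j,l)$ be the ideal generated by the weights of these walks, which are forms of degree $3j$. The next three lemmas determine its zero scheme in $\PP^2$.

\begin{lemma}\label{lem:avoid}
Let $Y\subset\ZZ$ with $|Y|\leq l$. Then there is a walk of type $(j,l)$ in which no long step starts in $Y$. In particular, $I(j,l)$ has a finite zero scheme whenever $l\geq1$.
\end{lemma}

\begin{proof}
Take a short step whenever the current position is in $Y$, and a long step otherwise, until $j$ long steps have been made. This uses at most $|Y|$ short steps, and the remaining ones can be taken at the end. If $l\geq1$, it follows that each zero of $I(j,l)$ lies on at least two of the finitely many cubics $F_b$ involved.
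\end{proof}

For $0\leq m\leq j$ put
\[
\Sigma_m=\{0,2,\dots,2m-2\}\cup\{2m+1,2m+3,\dots,2j-1\}.
\]
These are the sets of starting points of the long steps in the $j+1$ walks of type $(j,1)$. They also occur for every type $(j,l)$ with $l\geq1$, since extra short steps can be taken at the end. We need the observation that
\begin{equation}\label{eq:basis}
\text{the polynomials }\ \textstyle\prod_{b\in\Sigma_m}(\xi+b),\ \ 0\leq m\leq j,\ \text{ form a basis of }\kk[\xi]_{\leq j}.
\end{equation}
Indeed, for $m<j$ the $m$th polynomial is nonzero at $\xi=-2m$, while all the later ones vanish there.

\begin{lemma}\label{lem:infinity}
Let $j,l\geq1$. On the line $z=0$, the ideal $I(j,l)$ vanishes exactly at the three points $(\theta:c:z)=(\lambda:1:0)$ with $\lambda\in\{1,\pm\sqrt2\}$. At each of them it is locally the $j$th power of the maximal ideal.
\end{lemma}

\begin{proof}
Every $F_b$ restricts to $(\theta^2-2c^2)(\theta-c)$ on this line. At one of the three points, set $c=1$ and use $\xi=\theta-\lambda$ and $z$ as local coordinates, with maximal ideal $\mathfrak m$. Then $F_b\equiv\kappa(\xi+bz)$ modulo $\mathfrak m^2$, for a constant $\kappa\neq0$ independent of $b$. So the weights lie in $\mathfrak m^j$, and by \eqref{eq:basis} they span $\mathfrak m^j/\mathfrak m^{j+1}$. Apply Nakayama's lemma.
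\end{proof}

\begin{lemma}\label{lem:finite}
Let $j\geq1$. If $l\geq3$, then $I(j,l)$ has no zeros in the affine plane $z\neq0$. The zero scheme of $I(j,2)$ in that plane consists of $T(j+2)$ reduced points.
\end{lemma}

\begin{proof}
For a point $\mathsf p=(\theta_0,e)$ let $Y=\{b\in\ZZ:f(\theta_0+b,e)=0\}$. Then $|Y|\leq3$, so the first claim follows from Lemma~\ref{lem:avoid}.

Now let $l=2$. Long steps can start only in $[0,2j]$. By Lemma~\ref{lem:avoid}, $\mathsf p$ can be a zero only if $Y=\{b_1<b_2<b_3\}\subseteq[0,2j]$, so assume this. The roots of $f(\,\cdot\,,e)$ are $\rho,-\rho,e$, where $\rho^2=2e^2+1$. They must be distinct and differ by integers. Thus $2\rho$ and $2e$ are integers, and we may take $\rho>0$.

From $(2\rho)^2=2(2e)^2+4$ we see that $2\rho$ is even. So $\rho$ and $e$ are integers. Reducing modulo $8$ shows that $\rho$ is odd and $e$ is even. Also $|e|<\rho$. Therefore
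\begin{equation}\label{eq:triple}
\theta_0=-\rho-b_1,\qquad b_2-b_1=\rho+e,\qquad b_3-b_1=2\rho ,
\end{equation}
and the parities of $b_1,b_2,b_3$ alternate. Conversely, each solution $(\rho,e)$ and each integer $b_1$ with $0\leq b_1\leq2j-2\rho$ give such a point, and these points are distinct.

A walk of type $(j,2)$ is determined by the starting points $s_1<s_2$ of its two short steps. Here $s_1$ is even, $s_2$ is odd and both lie in $[0,2j+1]$. Its long steps start at the even integers of $[0,2j]$ outside $[s_1,s_2]$ and at the odd integers strictly between $s_1$ and $s_2$.

If $b_1$ is odd, the walk with $s_1=b_2$ and $s_2=b_2+1$ has no long step starting in $Y$. So $\mathsf p$ is not a zero.

If $b_1$ is even, a walk with no long step at $b_1$ or $b_3$ has $s_1\leq b_1<b_3<s_2$. It therefore has a long step at $b_2$. So $\mathsf p$ is a zero. Moreover, by Lemma~\ref{lem:avoid} any two elements of $Y$ can be avoided. Hence the local ideal at $\mathsf p$ is exactly $(F_{b_1},F_{b_2},F_{b_3})$. Up to nonzero scalars, the gradients of $F_{b_1}$ and $F_{b_2}$ at $\mathsf p$ are $(\rho,2e)$ and $(1,-1)$. They are independent because $\rho+2e$ is odd. So the point is reduced.

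Finally, the number of even $b_1$ in $[0,2j-2\rho]$ is $\max(j+1-\rho,0)$. Summing over $(\rho,e)$ gives $T(j+2)$.
\end{proof}

To pass from schemes to dimensions we use a standard regularity bound.

\begin{lemma}\label{lem:reg}
Let $I\subset S$ be generated by forms of degree $e\geq1$ and have a finite zero scheme $Z\subset\PP^2$. For $m\geq3e-2$ the space $I_m$ consists of all forms of degree $m$ vanishing on $Z$, and its codimension in $S_m$ is the length of $Z$.
\end{lemma}

\begin{proof}
Choose coprime $g_1,g_2\in I_e$, defining a finite scheme $Z_0\supseteq Z$. By the Koszul complex, the map $(S/(g_1,g_2))_k\to H^0(\sO_{Z_0}(k))$ is bijective for $k\geq2e-2$. Apply this with $k=m-e$. It shows that the image of $I_m=I_eS_{m-e}$ in $H^0(\sO_{Z_0}(m))$ is the whole space of sections vanishing on $Z$. Applying it with $k=m$ now gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pell}]
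For $n\leq1$ the formula is immediate, so let $n\geq2$. We compute the terms of \eqref{eq:walks}.

Let $i=-m<0$. Every walk to $i$ has steps of size $-1$ starting at each of $0,-1,\dots,1-m$, and one such walk has no other nonzero steps. So $J(n,i)=(a_0a_{-1}\cdots a_{1-m})$, which contributes $p(9n-\alpha m)$.

If $0\leq i\leq n$, then some walk has weight $1$, and the contribution is $p(9n)$.

In the remaining cases write $i=n+j$ with $1\leq j\leq n$, and put $l=n-j$. Then $I(j,l)\subseteq J(n,i)$. We claim that these two ideals agree in degree $9n$.

Suppose that $l\leq2$. Along any $n$-step walk to $i$, the numbers $2-(\text{step size})$ add up to $l$. So a walk that is not of type $(j,l)$ exists only for $l=2$, and it has one step of size $0$ and $n-1$ long steps. Its weight is $F_0F_2\cdots F_{2n-4}$. This is a multiple of the weight of the walk of type $(j,2)$ that takes its long steps first.

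Suppose that $l\geq3$. Every $n$-step walk to $i$ has at least $j$ long steps, so its weight vanishes to order at least $j$ at the three points at infinity. By Lemmas~\ref{lem:infinity}, \ref{lem:finite} and~\ref{lem:reg}, all forms of degree $9n$ with this property already lie in $I(j,l)$. Lemma~\ref{lem:reg} applies because $9n\geq3(3j)-2$. This proves the claim.

The same three lemmas give, for $l\geq2$,
\[
\dim J(n,n+j)_{9n}=p(9n)-3\binom{j+1}2-
\begin{cases}T(n)&\text{if }l=2,\\0&\text{if }l\geq3.\end{cases}
\]
(When $n=2$ there is no such term, and $T(2)=0$.)

For $l=1$ we have $j=n-1$. Up to sign, the weights $\prod_{b\in\Sigma_m}F_b$ are the maximal minors of the $j\times(j+1)$ bidiagonal matrix whose $k$th row, for $0\leq k<j$, has the entries $F_{2k},-F_{2k+1}$. They define a finite scheme by Lemma~\ref{lem:avoid}. So the Hilbert--Burch theorem \cite[Theorem~20.15]{Ei} gives a resolution
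\[
0\to S(-3j-3)^j\to S(-3j)^{j+1}\to I(j,1)\to0 .
\]
The contribution is therefore $n\,p(6n+3)-(n-1)\,p(6n)$.

For $l=0$ the ideal is generated by a single form of degree $3n$, and contributes $p(6n)$. Adding up all the contributions, and using $\sum_{j=1}^{n-2}\binom{j+1}2=\binom n3$, gives the formula.
\end{proof}

\begin{corollary}\label{cor:boundary}
The series $P_V$ has the unit circle as a natural boundary.
\end{corollary}

\begin{proof}
The positive values of $\rho$ in the Pell equation are $\rho_0=1$, $\rho_1=3$ and $\rho_{k+1}=6\rho_k-\rho_{k-1}$. Each of them apart from $\rho_0$ occurs with two values of $e$. So Theorem~\ref{thm:pell} gives
\[
P_V(t)=\frac{\text{polynomial}}{(1-t)^4}-\frac{t^2}{(1-t)^2}\,\bigl(t+2t^3+2t^{17}+2t^{99}+2t^{577}+\cdots\bigr).
\]
Since $\rho_{k+1}\geq3\rho_k$, Hadamard's gap theorem applies to the series in brackets.
\end{proof}

The same bookkeeping supplies the example promised in the introduction.

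\begin{example}\label{eg:nonnoeth}
Let $W\subset A_1$ be spanned by $1,x,\partial$ and $u=x^3\partial=x^2\theta$. Give $x$ weight $1$ and $\partial$ weight $-1$. The ring $\bigoplus_nW^n/W^{n-1}$ is graded by $n$ and by the weight $i$, and the pieces with $2n-i\geq2$ form an ideal. The quotient is spanned by the powers of $u$ and the elements
\[
u^{j-m}xu^m=x^{2j+1}\prod_{b\in\Sigma_m}(\theta+b).
\]
These are linearly independent by \eqref{eq:basis}. So the quotient is the free algebra on $u$ and $x$ modulo the square of the ideal generated by $x$, which is neither left nor right noetherian.
\end{example}

\section{The higher Weyl algebras}\label{HIGHER}

It remains to adjoin further variables without disturbing the growth series.

\begin{lemma}\label{lem:ore}
Let $V$ be a frame in an algebra $R$, and let $\delta$ be a derivation of $R$ with $\delta(V)\subseteq V^2$. Then the frame $V'=V+\kk\xi$ in the Ore extension $R[\xi;\delta]$ satisfies $P_{V'}(t)=P_V(t)/(1-t)$.
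\end{lemma}

\begin{proof}
The Leibniz rule gives $\delta(V^n)\subseteq V^{n+1}$, and hence $\xi V^n\subseteq V^n\xi+V^{n+1}$. By induction, $(V')^n=\bigoplus_{i=0}^nV^{n-i}\xi^i$.
\end{proof}

\begin{theorem}\label{thm:higher}
Let $V\subset A_1\otimes\kk[c]$ be the frame of Notation~\ref{not:pell} with $a=\theta$. For $m\geq2$, write $x_2=c$ and
\[
V_m=V+\kk\partial_2+\sum_{i=3}^m(\kk x_i+\kk\partial_i)\ \subset\ A_m .
\]
Then $V_m$ generates $A_m$, and $P_{V_m}(t)=P_V(t)/(1-t)^{2m-3}$. This series has the unit circle as a natural boundary.
\end{theorem}

\begin{proof}
The algebra $A_2$ is the Ore extension of $A_1\otimes\kk[c]$ by the derivation $\delta=\partial/\partial c$. This derivation preserves $yP_8$, $P_9$ and $xP_9$, while
\[
\delta(x^2fP_6)\subseteq x^2P_8\subseteq(xP_9)(xP_9)\subseteq V^2 .
\]
So Lemma~\ref{lem:ore} applies. To pass from $A_{i-1}$ to $A_i$ we apply that lemma twice more. We first adjoin $x_i$ using the zero derivation. We then adjoin $\partial_i$ using $\partial/\partial x_i$, which maps the current frame into $\kk$. The final assertion follows from Corollary~\ref{cor:boundary}.
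\end{proof}

Together with Theorem~\ref{thm:diff}, this completes the proof of Theorem~\ref{ithm:weyl}.

\begin{thebibliography}{vdPS}

\bibitem[An]{An} D.~J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. \textbf{122} (1985).

\bibitem[Ar]{Ar} M.~Artin, \emph{Some problems on three-dimensional graded domains}, in Representation Theory and Algebraic Geometry, London Math. Soc. Lecture Note Ser. \textbf{238}, 1997.

\bibitem[Ba]{Ba} V.~V. Bavula, \emph{Identification of the Hilbert function and Poincar\'e series, and the dimension of modules over filtered rings}, Izv. Math. \textbf{44} (1995).

\bibitem[Be]{Be} M.~Benson, \emph{Growth series of finite extensions of $\ZZ^n$ are rational}, Invent. Math. \textbf{73} (1983).

\bibitem[Bn]{Bn} I.~N. Bernstein, \emph{Modules over a ring of differential operators. Study of the fundamental solutions of equations with constant coefficients}, Funct. Anal. Appl. \textbf{5} (1971).

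\bibitem[Ca]{Ca} J.~W. Cannon, \emph{The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata \textbf{16} (1984).

\bibitem[Di]{Di} J.~Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968).

\bibitem[DS]{DS} M.~Duchin and M.~Shapiro, \emph{Rational growth in the Heisenberg group}, arXiv:1411.4201.

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem[HJS]{HJS} J.~T. Hartwig, E.~C. Jauch and J.~Schwarz, \emph{Hilbert--Samuel polynomials for algebras with special filtrations}, arXiv:2407.21166.

\bibitem[Jo]{Jo} A.~Joseph, \emph{The Weyl algebra -- semisimple and nilpotent elements}, Amer. J. Math. \textbf{97} (1975).

\bibitem[Kh]{Kh} A.~G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. \textbf{26} (1992).

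\bibitem[Kr]{Kr} S.~A. Krat, \emph{On pairs of metrics invariant under a cocompact action of a group}, Electron. Res. Announc. Amer. Math. Soc. \textbf{7} (2001).

\bibitem[KL]{KL} G.~R. Krause and T.~H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem[Lo]{Lo} M.~Lorenz, \emph{On Gelfand--Kirillov dimension and related topics}, J. Algebra \textbf{118} (1988).

\bibitem[MS]{MS} J.~C. McConnell and J.~T. Stafford, \emph{Gelfand--Kirillov dimension and associated graded modules}, J. Algebra \textbf{125} (1989).

\bibitem[Ro]{Ro} D.~Rogalski, \emph{Blowup subalgebras of the Sklyanin algebra}, Adv. Math. \textbf{226} (2011).

\bibitem[RSS]{RSS} D.~Rogalski, S.~J. Sierra and J.~T. Stafford, \emph{Noncommutative blowups of elliptic algebras}, arXiv:1308.2216.

\bibitem[St]{St} M.~Stoll, \emph{Rational and transcendental growth series for the higher Heisenberg groups}, Invent. Math. \textbf{126} (1996).

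\bibitem[vdPS]{vdPS} M.~van der Put and M.~F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\end{thebibliography}
\end{document}
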